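\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A short proof of score estimation rates under derivative constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonis, Pham Ngoc and Tran showed that, for data on a compact manifold, empirical score matching over a Sobolev class estimates the score of a diffusion model at a rate governed by the intrinsic dimension. We give a short and elementary proof of their theorem, treating the estimator as least squares with small noise. The regularity of the score follows from a change of variables. The stochastic error is bounded using only second moments and a binomial tail estimate. The proof removes a side condition from the theorem and lowers its logarithmic factor. We also give a short proof of their companion result on the torus.
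\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations from an unknown law $\mu$ on a $d$-dimensional submanifold $\cM$ of $\R^D$. A score-based generative model \cite{Song} produces new points by reversing an Ornstein--Uhlenbeck process started from $\mu$. At time $t$, the law $\mu_t$ of this process is that of
\[
e^{-t}X+\sigma_t Z,\qquad \sigma_t=\sqrt{1-e^{-2t}},
\]
where $X\sim\mu$ and $Z$ is an independent standard Gaussian vector. Reversing the process requires the score $\rho_t^\star=\nabla\log f^{\mu_t}$, where $f^{\mu_t}$ is the density of $\mu_t$. It is usually learned by minimizing an empirical score matching loss \cite{Hyvarinen,Vincent} over a class of vector fields.\medbreak

Rates for such minimizers over neural network classes are given in \cite{Oko,SAL} for full-dimensional data and in \cite{TangYang,Azangulov,Fu} for data on a manifold. Bonis, Pham Ngoc and Tran \cite{BPT} found that no particular architecture is needed: it suffices to bound the derivatives of the candidate fields. Their main result, \cite[Theorem 8]{BPT}, bounds the $L^2(\mu_t)$ risk of the constrained minimizer at small times. Its proof, the only one we are aware of, has three technical parts.
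\begin{itemize}
\item Derivatives of the score near $\cM$ are estimated by repeated use of Green's formula, keeping track of the curvature and boundary terms.
\item The linear part of the loss is handled with derivative estimates for the Ornstein--Uhlenbeck semigroup, entropy numbers of Sobolev embeddings, symmetrization, chaining and a localization theorem for empirical processes.
\item The quadratic part is handled with local polynomials and the matrix Bernstein inequality.
\end{itemize}

In this work we replace each part by an elementary argument. For the first, we center the integral defining the score at the nearest point of $\cM$ and rescale it by the noise level, after which it can be differentiated directly. For the second, we expand the candidate field, rather than its loss, in Taylor polynomials on dyadic cubes of $\R^D$, and we stop at the noise level. Each scale costs one variance computation, and everything below the noise level is covered by one application of the Cauchy--Schwarz inequality. For the third, we work in the empirical norm. Only a one-sided comparison of norms, with an arbitrary constant, is then needed, and it follows from counting observations in small cubes. Apart from textbook analysis and probability, we use only the smoothness of the nearest point projection. No result of \cite{BPT} is assumed.\medbreak

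These arguments have known ancestors. From \cite{BPT} we keep the form of the regularity statement, the truncated and smoothed score used as a comparison field, and the idea of treating the quadratic term by local polynomials with the Gaussian variable frozen. The rescaling is Laplace's method; see \cite{BrosseDalalyan,Sakamoto} for small-noise expansions of the score. The basic inequality for least squares is standard \cite{vdG}. Our dyadic sum is a linear substitute for chaining, familiar from piecewise polynomial approximation \cite{BirmanSolomjak,DeVore} and from bounds on empirical Wasserstein distances \cite{WeedBach}. The computation at the finest scale is a localized form of the $\chi^2$ bound for smoothed empirical measures in \cite{Goldfeld}. The comparison of norms is a sampling inequality of the kind used in scattered data approximation \cite{NWW,KriegSonnleitner}. Our contribution is to show that these tools, suitably combined, give the whole theorem.\medbreak

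Section~\ref{sec:notation} fixes notation. Section~\ref{sec:torus} treats the companion result \cite[Theorem 4]{BPT} on the torus and is not used afterwards. In Section~\ref{sec:diffusion} we state the main theorem and deduce it from three lemmas, which are proved in Section~\ref{sec:proofs}.

\section{Notation}\label{sec:notation}

We write $\mu_n=\frac1n\sum_i\delta_{X_i}$ and assume $n\geq2$. The Euclidean norm of a vector or tensor is $|\cdot|$, and
\[
\|g\|_{W^{q,\infty}}=\sum_{j=0}^q\sup|\nabla^jg|.
\]
Positive constants $c,C$ may change from line to line. They may depend on $\mu$, on the smoothness indices and on the radius $R$ below, but never on $n$, $t$, $\sigma$, $h$ or $\lambda$. Empirical minimizers are taken to be measurable.

Given a bandwidth $h>0$ and an integer $\ell\geq0$, the hypothesis classes of \cite{BPT} are sets of vector fields, on the torus or on $\R^D$, of the form
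\[
\cB_q(R)=\big\{g \ \big|\ \|g\|_{W^{q+i,\infty}}\leq Rh^{-i}\text{ for }0\leq i\leq\ell\big\},\qquad q\geq 1.
\]
Fix a smooth compactly supported kernel with integral $1$ whose moments of orders $1,\dots,q-1$ vanish. Let $g_h$ be the convolution of $g$ with this kernel at scale $h\leq1$. Then
\begin{equation}\label{eq:kernel}
\sup|g_h-g|\leq C_0h^q\|g\|_{W^{q,\infty}}
\qquad\text{and}\qquad
g_h\in\cB_q\big(C_0\|g\|_{W^{q,\infty}}\big),
\end{equation}
where $C_0$ depends only on $q$, $\ell$ and the dimension. The first bound is Taylor's formula. For the second, put up to $q$ derivatives on $g$ and the others on the kernel.

\section{Score estimation without diffusion}\label{sec:torus}

\subsection{Setting}

\begin{hyp}\label{hyp:torus}
The law $\mu$ has a density $f^\mu\in W^{s,\infty}$ on $\cT^d=\R^d/\Z^d$, with $s\geq2$ and $\inf f^\mu>0$.
\end{hyp}

Let $\rho^\star=\nabla\log f^\mu$ and $l_g=|g|^2+2\nabla\cdot g$. An integration by parts gives Hyv\"arinen's identity
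\begin{equation}\label{eq:hyvarinen}
\int l_g\,d\mu=\|g-\rho^\star\|_{L^2(\mu)}^2-\|\rho^\star\|_{L^2(\mu)}^2 .
\end{equation}

\subsection{Score function estimator}

Write $\|\cdot\|_2$ for the norm of $L^2(\cT^d)$. For $0<\lambda<1$ and $R\geq C_0\|\rho^\star\|_{W^{s-1,\infty}}$, let $\hat\rho$ minimize $\int l_g\,d\mu_n+\lambda\|\nabla^{s-1}g\|_2^2$ over $\cB_{s-1}(R)$. As is classical for penalized estimators \cite{Silverman}, an orthogonal expansion controls its risk.

\begin{theorem}\label{thm:torus}
Let Assumption~\ref{hyp:torus} hold and let $\beta=s+\ell-2>d/2$. Then
\[
\E\|\hat\rho-\rho^\star\|_{L^2(\mu)}^2\leq C\Big(\lambda^{\frac{d-2\beta}{(s-1)(2\beta+d)}}\,h^{-\frac{2d\ell}{2\beta+d}}\,n^{-\frac{2\beta}{2\beta+d}}+h^{2(s-1)}+\lambda\Big).
\]
For $h=n^{-1/(2s+d)}$ and $\lambda=h^{2(s-1)}$, this is of order $n^{-2(s-1)/(2s+d)}$.
\end{theorem}

\begin{proof}
The risk is bounded, so we may assume $h\leq1$. Let
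\[
S(g)=\|g-\rho^\star\|_{L^2(\mu)}^2+\lambda\|\nabla^{s-1}g\|_2^2 .
\]
By \eqref{eq:kernel}, some $g_0\in\cB_{s-1}(R)$ has $S(g_0)\leq C(h^{2(s-1)}+\lambda)$. Put $u=\hat\rho-g_0$ and $\phi=l_{\hat\rho}-l_{g_0}$. Minimality and \eqref{eq:hyvarinen} give $S(\hat\rho)\leq S(g_0)+\int\phi\,d(\mu-\mu_n)$. Expand $\phi$ in its Fourier series, which converges absolutely since $\beta>d/2$. For any $\delta>0$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:fourier}
S(\hat\rho)\leq S(g_0)+\zeta\,\big(\|\phi\|_2+\delta^\beta\|\nabla^\beta\phi\|_2\big),
\end{equation}
where
\[
\zeta^2=\sum_{k\in\Z^d\setminus\{0\}}\frac{\big|\int e^{2\pi i k\cdot x}\,d(\mu_n-\mu)(x)\big|^2}{1+|\delta k|^{2\beta}},
\qquad\text{so that}\qquad \E\zeta^2\leq\frac{C}{n\delta^d}.
\]
Leibniz's rule gives $\|\nabla^\beta\phi\|_2\leq Ch^{-\ell}$. Let $\kappa=\lambda^{1/(2s-2)}<1$. Parseval's identity, the inequality $a\leq1+a^{s-1}$ for $a\ge0$ and the lower bound on $f^\mu$ give
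\[
\|\phi\|_2^2\leq C\big(\|u\|_2^2+\|\nabla u\|_2^2\big)\leq \frac{C}{\kappa^2}\big(\|u\|_2^2+\lambda\|\nabla^{s-1}u\|_2^2\big)\leq \frac{C}{\kappa^2}\big(S(\hat\rho)+S(g_0)\big).
\]
Insert these bounds in \eqref{eq:fourier} and use Young's inequality to get
\[
S(\hat\rho)\leq C\big(S(g_0)+\kappa^{-2}\zeta^2+\kappa^2\delta^{2\beta}h^{-2\ell}\big).
\]
It remains to take expectations and choose $\delta^{2\beta+d}=h^{2\ell}/(n\kappa^4)$.
\end{proof}

\section{Score estimation with diffusion}\label{sec:diffusion}

\subsection{Setting}

From now on we work under the following hypothesis, which is implied by \cite[Assumption 7]{BPT}.

\begin{hyp}\label{hyp:manifold}
Let $s\geq1$ be an integer. The set $\cM\subset\R^D$ is a compact $d$-dimensional submanifold without boundary. Near each $x_0\in\cM$, the orthogonal projection of $\cM$ onto $T_{x_0}\cM$ has an inverse $\Psi$ with bounded derivatives up to order $s+3$. The law $\mu$ has a density with respect to the volume measure of $\cM$ which is bounded away from $0$ and has bounded derivatives up to order $s$.
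\end{hyp}

We call the maps $\Psi$ charts and identify $T_{x_0}\cM$ with $\R^d$, so that $\Psi(0)=x_0$ and $\nabla\Psi(0)$ is an isometry. Read in a chart, $\mu$ has a Lebesgue density which is bounded away from $0$ and has $s$ bounded derivatives. Finitely many chart images of cubes cover $\cM$. In particular, $\cM$ meets at most $C\epsilon^{-d}$ cubes of any grid of $\R^D$ with mesh $\epsilon\leq2$.

We use one geometric fact \cite{Foote,Leobacher}: the nearest point projection onto a compact $C^k$ submanifold, $k\geq2$, is well defined and of class $C^{k-1}$ on a neighborhood of it. Thus the projection $p$ onto $\cM$ is $C^{s+1}$ near $\cM$.

\subsection{Score function estimator}

Let $\hat\rho_t$ minimize over $\cB_{s+1}(R/\sigma_t^2)$ the empirical loss
\[
\widehat L_t(g)=\frac1n\sum_{i=1}^n\E_Z\Big[\big(2\nabla\cdot g+|g|^2\big)(e^{-t}X_i+\sigma_tZ)\Big],
\]
where $\E_Z$ integrates over $Z$ only. This is the estimator of \cite[Theorem 8]{BPT}.

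\begin{theorem}\label{thm:main}
Let Assumption~\ref{hyp:manifold} hold. Let $\ell,m\geq0$ be integers such that $\beta_1=s+2+\ell$ and $\beta_2=s+2+m$ exceed $d/2$, and let $R$ be large enough. There are $C,C'>0$ such that, for all $n\geq2$, $h>0$ and $t>0$ with $\sigma_t^2\leq C'/\log n$,
\[
\E\|\hat\rho_t-\rho_t^\star\|_{L^2(\mu_t)}^2\leq\frac{C}{\sigma_t^4}\bigg(h^{2(s+1)}+\min(r_1^2,r_2^2)+\Big(\frac{\log n}{n}\Big)^{\frac{2(s+1)}{d}}\bigg),
\]
where
\[
r_1^2=\Big(n^{2\beta_1}(\sigma_t^2)^{d-2\beta_1}h^{2\ell d}\Big)^{-\frac1{2\beta_1+d}},
\qquad
r_2^2=\Big(n^{2\beta_2}(\sigma_t^2)^{d(m+1)-2\beta_2}\Big)^{-\frac1{2\beta_2+d}}.
\]
\end{theorem}

\begin{remark}
In \cite[Theorem 8]{BPT}, the middle term is $r_1^2$ if $\sigma_t\leq h$ and $r_2^2$ otherwise, and it is assumed to be at most $\sigma_t^2$. The last term there is $\log(n)^{2(s+1)}n^{-2(s+1)/d}$. Theorem~\ref{thm:main} therefore contains that statement.
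\end{remark}

We begin by rewriting the problem as a regression. Take $C'\leq\frac12\log2$, so that $e^{2t}\leq2$, and set
\[
\sigma=e^t\sigma_t\in(0,1],\qquad Y=X+\sigma Z .
\]
Let $\gamma_\sigma$ be the density of $\sigma Z$. Define the denoiser and the residual by
\[
\eta(y)=\E[X\mid Y=y]=\frac{\int x\,\gamma_\sigma(y-x)\,d\mu(x)}{\int\gamma_\sigma(y-x)\,d\mu(x)},
\qquad
\xi(x,y)=x-\eta(y).
\]
For maps $v,v':\cM\times\R^D\to\R^D$, let
\[
\langle v,v'\rangle=\iint v(x,y)\cdot v'(x,y)\,\gamma_\sigma(y-x)\,dy\,d\mu(x),
\]
and define $\langle v,v'\rangle_n$ in the same way with $\mu_n$ in place of $\mu$. The associated norms are $\|\cdot\|$ and $\|\cdot\|_n$. A vector field on $\R^D$ is viewed as a function of $y$ alone. By the definition of $\eta$,
\begin{equation}\label{eq:orthogonal}
\langle u,\xi\rangle=0\quad\text{for every bounded vector field }u.
\end{equation}

Associate to a field $g$ the rescaled field $G(y)=e^t\sigma_t^2\,g(e^{-t}y)$. Let $\hat G$, $G^\star$ and $\cG$ be the images of $\hat\rho_t$, $\rho_t^\star$ and the hypothesis class. Then
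\begin{equation}\label{eq:rescale}
\begin{gathered}
\|\hat\rho_t-\rho_t^\star\|_{L^2(\mu_t)}\leq\sigma_t^{-2}\|\hat G-G^\star\|,\\
\cB_{s+1}\big(2^{-(s+\ell)/2}R\big)\subset\cG\subset\cB_{s+1}(2R).
\end{gathered}
\end{equation}
Differentiating $\mu*\gamma_\sigma$ gives Tweedie's formula
\[
G^\star(y)=\sigma^2\nabla\log(\mu*\gamma_\sigma)(y)=\eta(y)-y .
\]
Gaussian integration by parts then gives, as in \cite{Vincent},
\[
e^{2t}\sigma_t^4\,\widehat L_t(g)+D\sigma^2=\frac1n\sum_{i=1}^n\E_Z\big|G(X_i+\sigma Z)+\sigma Z\big|^2=\|G-G^\star-\xi\|_n^2 .
\]
So $\hat G$ is a least squares estimator. Let $G_0\in\cG$ and $u=\hat G-G_0$. Expanding the squares shows that $\|\hat G-G^\star\|_n^2\leq\|G_0-G^\star\|_n^2+2\langle u,\xi\rangle_n$, and hence
\begin{equation}\label{eq:basic}
\|u\|_n^2\leq4\|G_0-G^\star\|_n^2+4\langle u,\xi\rangle_n .
\end{equation}
We now choose $G_0$, bound the last term, and compare $\|u\|$ with $\|u\|_n$.

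\subsection{Bias term}

Let $\cM^\tau$ be the set of points at distance less than $\tau$ from $\cM$. The first lemma says that the denoiser is smooth near $\cM$, uniformly in the noise level.

\begin{lemma}\label{lem:regularity}
There is $\tau>0$ such that, for all $0<\sigma\leq1$ and $y\in\cM^\tau$,
\[
|\eta(y)-p(y)|\leq C\sigma\qquad\text{and}\qquad|\nabla^j\eta(y)|\leq C\quad(0\leq j\leq s+1).
\]
\end{lemma}

It implies both that the residual is small and that the class approximates $G^\star$.

\begin{proposition}\label{prop:bias}
For all $0<\sigma\leq1$, $x\in\cM$ and $y\in\R^D$,
\begin{equation}\label{eq:noise}
|\xi(x,y)|\leq C(\sigma+|y-x|).
\end{equation}
Moreover, if $R$ is large enough and $h\leq1$, there is a deterministic $G_0\in\cG$ with
\[
\|G_0-G^\star\|^2\leq C\big(h^{2(s+1)}+e^{-c/\sigma^2}\big).
\]
\end{proposition}

\begin{proof}
If $y\in\cM^\tau$, then $|\xi|\leq|x-y|+|y-p(y)|+C\sigma\leq2|y-x|+C\sigma$. Otherwise $|y-x|\geq\tau$, while $|\xi|\leq\operatorname{diam}\cM$. This proves \eqref{eq:noise}.

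Fix a smooth function $0\leq\chi\leq1$ supported in $\cM^\tau$ and equal to $1$ on $\cM^{\tau/2}$. By Lemma~\ref{lem:regularity}, $\|\chi G^\star\|_{W^{s+1,\infty}}$ is bounded by a constant that does not depend on $R$. By \eqref{eq:kernel} and \eqref{eq:rescale}, the field $G_0=(\chi G^\star)_h$ belongs to $\cG$ for large $R$, and $\|G_0-\chi G^\star\|\leq Ch^{s+1}$. Finally, $G^\star(Y)=-\xi(X,Y)-\sigma Z$, so \eqref{eq:noise} gives
\[
\|(1-\chi)G^\star\|^2\leq C\,\E\big[(1+|Z|)^2\,1_{\sigma|Z|\geq\tau/2}\big]\leq Ce^{-c/\sigma^2}.\qedhere
\]
\end{proof}

\subsection{Variance term}

In the next two lemmas, $0<\sigma\leq1$, the vector field $u$ may depend on the sample, and $H\geq1$ is deterministic. The constants do not depend on $H$.

\begin{lemma}\label{lem:linear}
Let $q\geq1$ be an integer and let $\beta\geq q$ satisfy $\beta>d/2$. If $\|u\|_{W^{q,\infty}}\leq H$, then
\[
\E\langle u,\xi\rangle_n\leq C\Big(r\sqrt{\E\|u\|^2}+r^2\Big),
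\qquad\text{where}\quad
r^2=\Big(\frac{\sigma^2}{n}\Big)^{\frac{2\beta}{2\beta+d}}\big(H\sigma^{q-\beta}\big)^{\frac{2d}{2\beta+d}}.
\]
\end{lemma}

\begin{lemma}\label{lem:sampling}
Let $\Delta_n=(\log n/n)^{2(s+1)/d}$. If $\|u\|_{W^{s+1,\infty}}\leq H$, then
\[
\E\|u\|^2\leq C\big(\E\|u\|_n^2+H^2\Delta_n\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\|\hat G\|\leq2R$, and $\|G^\star\|\leq\sqrt D$ because $G^\star(Y)=-\sigma\E[Z\mid Y]$. This settles the case $h>1$, so let $h\leq1$. Take $G_0$ from Proposition~\ref{prop:bias}. Since $\sigma^2\leq2C'/\log n$, a small enough $C'$ ensures that
\[
\E\|G_0-G^\star\|_n^2=\|G_0-G^\star\|^2\leq C\big(h^{2(s+1)}+\Delta_n\big).
\]
The field $u=\hat G-G_0$ lies in $\cB_{s+1}(4R)$. Lemma~\ref{lem:linear} thus applies with either of the choices
\[
(q,\beta,H)=(s+1+\ell,\ \beta_1,\ 4Rh^{-\ell}),\qquad(q,\beta,H)=(s+1,\ \beta_2,\ 4R).
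\]
As $\sigma_t\leq\sigma\leq\sqrt2\,\sigma_t$, the first gives $r\leq Cr_1$ and the second gives $r\leq Cr_2$. For either choice, Lemma~\ref{lem:sampling}, inequality \eqref{eq:basic} and Lemma~\ref{lem:linear} yield
\[
\E\|u\|^2\leq C\Big(h^{2(s+1)}+\Delta_n+r^2+r\sqrt{\E\|u\|^2}\Big).
\]
The left side is finite, so $\E\|u\|^2\leq C(h^{2(s+1)}+\Delta_n+r^2)$. We conclude with $\|\hat G-G^\star\|\leq\|u\|+\|G_0-G^\star\|$ and \eqref{eq:rescale}.
\end{proof}

\subsection{Consequences for generative algorithms}

A single bandwidth serves for all small times.

\begin{corollary}\label{cor:uniform}
In Theorem~\ref{thm:main}, let $d\geq3$ and $h=n^{-1/(2s+d)}$. Then, whenever $0<\sigma_t^2\leq C'/\log n$,
\[
\E\|\hat\rho_t-\rho_t^\star\|_{L^2(\mu_t)}^2\leq C\sigma_t^{-4}\,n^{-\frac{2(s+1)}{2s+d}}.
\]
\end{corollary}

\begin{proof}
We have $\Delta_n\leq Ch^{2(s+1)}$. Substituting $n=h^{-(2s+d)}$ gives
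\[
r_1=h^{s+1}(\sigma_t/h)^{\frac{2\beta_1-d}{2\beta_1+d}},\qquad
r_2=h^{s+1}(\sigma_t/h)^{\frac{2\beta_2-d(m+1)}{2\beta_2+d}}.
\]
The exponent of $\sigma_t/h$ is positive in $r_1$. Since $d\geq3$, it is negative in $r_2$ for large $m$, and the estimator does not depend on $m$. Hence $\min(r_1,r_2)\leq h^{s+1}$.
\end{proof}

This is the small-time estimate used in \cite[Corollary 23]{BPT} to obtain the Wasserstein-$1$ rate $n^{-(s+1)/(2s+d)}$ for the generated law, up to logarithms; that rate is minimax \cite{Divol}. The deduction also involves a different estimator for large times and a stability bound from \cite{Oko}, and we do not revisit it.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:regularity}}

By compactness, it suffices to prove the bounds on a ball $U$, independent of $\sigma$, around each $x_0\in\cM$. Define $I=(I_0,I_1):U\to\R\times\R^D$ by
\[
I(y)=\sigma^{-d}\int\Big(1,\frac{x-p(y)}{\sigma}\Big)\exp\Big(-\frac{|y-x|^2-|y-p(y)|^2}{2\sigma^2}\Big)\,d\mu(x),
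\]
so that $\eta=p+\sigma I_1/I_0$. We will show that, on $U$,
\begin{equation}\label{eq:I}
I_0\geq c,\qquad|\nabla^jI|\leq C\quad(0\leq j\leq s),\qquad|\nabla^{s+1}I|\leq C/\sigma .
\end{equation}
The lemma then follows from the quotient rule. Indeed, each term of $\nabla^j(I_1/I_0)$, $j\leq s+1$, contains at most one derivative of $I$ of order $s+1$.\medbreak

\noindent\textbf{Step 1: localization.} Let $\Psi$ be the chart at $x_0$ and $F(y,v)=\frac12|y-\Psi(v)|^2$. The Hessian $\nabla_v^2F(x_0,0)$ is the identity. We can therefore choose $U$ and an open ball $W\subset\R^d$ around $0$ so that $\nabla_v^2F\succeq\frac12\mathrm{Id}$ on $U\times W$. Using a smooth cutoff, write
\[
\mu=\Psi_\#(\phi\,dv)+\mu'.
\]
Here $\phi\geq0$ has compact support in $W$, has $s$ bounded derivatives and is positive at $0$, while $\mu'$ is a nonnegative measure vanishing near $x_0$.

Let $w=\Psi^{-1}\circ p$. It is $C^{s+1}$ near $x_0$, and $w(x_0)=0$. After shrinking $U$, the maps $p$ and $w$ have $s+1$ bounded derivatives on $U$ and, for all $y\in U$,
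\[
\phi(v)\geq c\ \text{ if }|v-w(y)|\leq c,
\qquad
|y-x|^2-|y-p(y)|^2\geq c\ \text{ if }x\in\operatorname{supp}\mu'.
\]
The contribution of $\mu'$ to $I_0$ is nonnegative. Its contribution to $\nabla^jI$, $j\leq s+1$, is at most $C\sigma^{-d-1-2j}e^{-c/\sigma^2}\leq C$. We may thus ignore $\mu'$ in proving \eqref{eq:I}.\medbreak

\noindent\textbf{Step 2: rescaling.} Substitute $x=\Psi(w(y)+\sigma z)$ with $z\in\R^d$. Since $w(y)$ minimizes $F(y,\cdot)$, we have $\nabla_vF(y,w(y))=0$. Taylor's formula turns the remaining part of $I$ into
\begin{equation}\label{eq:laplace}
\int K(y,z)\,\phi(w(y)+\sigma z)\,dz,
\end{equation}
where, with $v_a=w(y)+a\sigma z$,
\[
K(y,z)=\Big(1,\int_0^1\nabla\Psi(v_a)z\,da\Big)\exp\Big(-\int_0^1(1-a)\,z^\top\nabla_v^2F(y,v_a)z\,da\Big).
\]
The function $K$ is defined whenever $w(y)+\sigma z\in W$, by convexity of $W$. As $\phi$ has compact support in $W$, differentiating \eqref{eq:laplace} produces no boundary term.

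The integral in the exponent lies between $|z|^2/4$ and $C|z|^2$. Restricting \eqref{eq:laplace} to $|z|\leq c$ gives $I_0\geq c$. The formula for $K$ contains no negative power of $\sigma$, and at most two derivatives of $\Psi$. Hence $K$ and its derivatives in $(y,z)$ up to order $s+1$ are bounded by a fixed polynomial in $|z|$ times $e^{-|z|^2/4}$, and so by $Ce^{-|z|^2/8}$.\medbreak

\noindent\textbf{Step 3: differentiation.} By the chain rule, each partial derivative of \eqref{eq:laplace} of order at most $s$ is a finite sum of terms
\begin{equation}\label{eq:twoforms}
\int\widetilde K(y,z)\,\psi(w(y)+\sigma z)\,dz
=\sigma^{-d}\int_W\widetilde K\Big(y,\frac{v-w(y)}{\sigma}\Big)\psi(v)\,dv .
\end{equation}
Here $\psi$ is a derivative of $\phi$, and $\widetilde K$ is a derivative of $K$ multiplied by derivatives of $w$, all of order at most $s$. Thus $|\psi|\leq C$ and $|\widetilde K|+|\nabla\widetilde K|\leq Ce^{-|z|^2/8}$.

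The left side of \eqref{eq:twoforms} shows that each term is bounded. On the right side, $y$ no longer appears in $\psi$, so we may differentiate once more. The resulting gradient is at most
\[
C\sigma^{-d-1}\int e^{-|v-w(y)|^2/(8\sigma^2)}\,dv\leq C/\sigma .
\]
This proves \eqref{eq:I}.\qed

\subsection{Proof of Lemma~\ref{lem:linear}}

Put $A=H\sigma^{q-\beta}\geq1$ and define $\delta\leq1$ by $\delta^{2\beta+d}=\sigma^2/(nA^2)$. Then
\[
r=A\delta^\beta=\frac{\sigma}{\sqrt{n\delta^d}} .
\]
Let $\epsilon_j=2^j\sigma$, and let $J\geq0$ be the first index with $\epsilon_J\geq\delta$. For $0\leq j\leq J$, let $\cQ_j$ be the set of half-open cubes of the grid $\epsilon_j\Z^D$ that have positive $\mu$-measure. The other cubes almost surely contain no observation, and we discard them. Since $\epsilon_j\leq2$, we have $\#\cQ_j\leq C\epsilon_j^{-d}$.

Let $V_j$ be the space of maps
\[
v(x,y)=\sum_{Q\in\cQ_j}1_Q(x)\,v_Q(y).
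\]
For $j\geq1$ we require the $v_Q$ to be polynomial vector fields of degree less than $q$. For $j=0$ we allow all continuous vector fields of polynomial growth. Then $V_0\supset V_1\supset\dots\supset V_J$ and $u\in V_0$. Consider the linear form
\[
\Lambda(v)=\langle v,\xi\rangle_n-\langle v,\xi\rangle .
\]
By \eqref{eq:orthogonal}, the quantity to be bounded is $\E\Lambda(u)$.\medbreak

\noindent\textbf{Step 1: one scale.} We construct random variables $\zeta_j$ such that
\begin{equation}\label{eq:zeta}
|\Lambda(v)|\leq\zeta_j\|v\|\quad\text{for all }v\in V_j,
\qquad
\E\zeta_j^2\leq\frac{C\sigma^2}{n\epsilon_j^d}.
\end{equation}
For a fixed $v$, $\Lambda(v)$ is a centered mean of $n$ independent variables. By the Cauchy--Schwarz inequality and \eqref{eq:noise},
\[
\E\Lambda(v)^2\leq\frac1n\int\Big(\int v\cdot\xi\;\gamma_\sigma(y-x)\,dy\Big)^2d\mu(x)\leq\frac{C\sigma^2}{n}\|v\|^2 .
\]
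For $j\geq1$, take $\zeta_j^2=\sum_e\Lambda(e)^2$, where $e$ runs over an orthonormal basis of $V_j$. Since $\dim V_j\leq C\epsilon_j^{-d}$, this gives \eqref{eq:zeta}.

For $j=0$ and $Q\in\cQ_0$, set
\begin{align*}
f_Q(y)&=\int_Q\gamma_\sigma(y-x)\,d\mu(x),\\
\Xi_Q(y)&=\int_Q\xi(x,y)\,\gamma_\sigma(y-x)\,d(\mu_n-\mu)(x).
\end{align*}
Then $\Lambda(v)=\sum_Q\int v_Q\cdot\Xi_Q\,dy$ and $\|v\|^2=\sum_Q\int|v_Q|^2f_Q\,dy$. By the Cauchy--Schwarz inequality, we may take $\zeta_0^2=\sum_Q\int|\Xi_Q|^2/f_Q\,dy$. Now
\begin{align*}
\E|\Xi_Q(y)|^2&\leq\frac1n\int_Q|\xi(x,y)|^2\gamma_\sigma(y-x)^2\,d\mu(x)\\
&\leq\frac Cn\,f_Q(y)\,\sup_{x\in Q}\,(\sigma+|y-x|)^2\gamma_\sigma(y-x).
\end{align*}
The cube $Q$ has side $\sigma$, so the integral of this supremum over $y$ equals
\[
\sigma^2\int\sup_{x\in[0,1]^D}(1+|z-x|)^2\gamma_1(z-x)\,dz=C\sigma^2 .
\]
Summing over the at most $C\sigma^{-d}$ cubes proves \eqref{eq:zeta} for $j=0$.\medbreak

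\noindent\textbf{Step 2: summing the scales.} Let $u_0=u$. For $j\geq1$, define $u_j\in V_j$ by taking, for each $Q\in\cQ_j$, the Taylor polynomial of $u$ of degree $q-1$ at the center of $Q$. When $X\in Q$, the distance from $Y$ to this center is at most $\sqrt D\,\epsilon_j+\sigma|Z|$. Since $\epsilon_j\geq\sigma$ and $\beta\geq q$, it follows that
\[
\|u-u_j\|\leq CH\epsilon_j^q\leq CA\epsilon_j^\beta .
\]
Thus $u_j-u_{j+1}\in V_j$ has norm at most $CA\epsilon_j^\beta$. Also $\|u_J\|\leq\|u\|+Cr$, because either $J=0$ or $\epsilon_J<2\delta$. Writing $u=u_J+\sum_{j<J}(u_j-u_{j+1})$, we get
\[
|\Lambda(u)|\leq\zeta_J\big(\|u\|+Cr\big)+C\sum_{j<J}\zeta_jA\epsilon_j^\beta .
\]
We take expectations, using \eqref{eq:zeta} and $\epsilon_J\geq\delta$:
\[
\E|\Lambda(u)|\leq Cr\Big(\sqrt{\E\|u\|^2}+r\Big)+Cr^2\sum_{j<J}(\epsilon_j/\delta)^{\beta-d/2}.
\]
The last sum is geometric. It is bounded because $\beta>d/2$ and $\epsilon_j<\delta$ for $j<J$.\qed

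\subsection{Proof of Lemma~\ref{lem:sampling}}

By homogeneity, assume $H=1$. After affine changes of coordinates, finitely many chart images $\Psi([0,1)^d)$ cover $\cM$. For each of them, define measures on $[0,1)^d$ by $\nu(E)=\mu(\Psi(E))$ and $\nu_n(E)=\mu_n(\Psi(E))$. The density of $\nu$ lies between $c$ and $C$.

By equivalence of norms, polynomial maps $P:\R^d\to\R^D$ of degree at most $s$ satisfy $\sup|\nabla P|\leq C\sup|P|$ on the unit cube. By scaling, there is therefore an integer $b$ with the following property. If any cube $Q$ is cut into $b^d$ equal subcubes, then for each such $P$ one subcube $Q'$ satisfies
\begin{equation}\label{eq:norming}
\inf_{Q'}|P|\geq\tfrac12\sup_Q|P| .
\end{equation}
Indeed, it suffices to take a subcube whose closure contains a maximizer of $|P|$ on $\overline Q$.

Let $N=\lfloor(c_0n/\log n)^{1/d}\rfloor$, with $c_0>0$ a small constant. If $N=0$, the lemma follows from $\|u\|\leq1$. Otherwise, cut $[0,1)^d$ into $N^d$ equal half-open cubes $Q$, and each of those into $b^d$ subcubes. Let $\Omega$ be the event that $\nu_n(Q')\geq\frac12\nu(Q')$ for every subcube of every chart. Chernoff's bound $\PP(\mathrm{Bin}(n,a)\leq na/2)\leq e^{-na/8}$ shows that, for $c_0$ small enough,
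\[
\PP(\Omega^c)\leq CN^de^{-cn/N^d}\leq Cn^{1-c/c_0}\leq C\Delta_n .
\]
On $\Omega$, inequality \eqref{eq:norming} gives, for all $Q$ and $P$,
\[
\int_Q|P|^2d\nu\leq\nu(Q)\sup_Q|P|^2\leq C\nu_n(Q')\inf_{Q'}|P|^2\leq C\int_Q|P|^2d\nu_n .
\]
Fix $z\in\R^D$. On each $Q$, the map $u(\Psi(\cdot)+\sigma z)$ is within $CN^{-(s+1)}$ of its Taylor polynomial of degree $s$, with $C$ independent of $z$. Apply the last display to this polynomial and sum over cubes and charts. On $\Omega$ we obtain, for every $z$,
\[
\int|u(x+\sigma z)|^2\,d\mu(x)\leq C\int|u(x+\sigma z)|^2\,d\mu_n(x)+CN^{-2(s+1)} .
\]
Integrating against $\gamma_1(z)\,dz$ gives $\|u\|^2\leq C\|u\|_n^2+C\Delta_n$ on $\Omega$. On $\Omega^c$ we use $\|u\|\leq1$. Taking expectations proves the lemma.\qed

\end{document}
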